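\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A threshold for uniqueness of entropy solutions]{A threshold for uniqueness in fractional degenerate convection-diffusion equations with continuous non-linearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cifani and Jakobsen proved $L^1$-contraction for bounded integrable entropy solutions of $\partial_tu+\nabla\cdot f(u)=g[A(u)]$, where $g$ is a L\'evy operator and $f,A$ are Lipschitz. We prove it for every continuous non-decreasing $A$ and every continuous $f$ that satisfies a condition at the single point $0$. For arbitrary $g$ the condition is $f(s)=O(|s|)$. For kernels comparable to that of a fractional Laplacian it is $f(s)=O(|s|^{1-1/d})$, and for orders below one it can be weakened when the diffusion is strong. We then show that continuity alone is not enough. In the plane, for every order in $(0,1)$ and every H\"older exponent of $f$ below $1/2$, uniqueness can fail for smooth compactly supported data, with a kernel arbitrarily close to that of the fractional Laplacian. In this setting we obtain the exact range of exponents for uniqueness.
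\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is uniqueness for the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\nabla\cdot f(u)=g[A(u)]&\text{in }Q_T=\R^d\times(0,T),\\
u(x,0)=u_0(x)&\text{in }\R^d,
\end{cases}
\end{equation}
with $u_0\in L^1\cap L^\infty$. Throughout, $f:\R\to\R^d$ and $A:\R\to\R$ are \emph{merely continuous}, $A$ is non-decreasing, and $f(0)=0$, $A(0)=0$. The diffusion is given by
\[
g[\phi](x)=\int_{|z|>0}\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\one_{|z|<1}\dif\mu(z),
\]
where $\mu\geq0$ and $\int|z|^2\wedge1\dif\mu<\infty$. We call $\mu$ \emph{stable-like of order} $\lambda\in(0,2)$ if
\[
\dif\mu(z)=K(z)|z|^{-d-\lambda}\dif z,\qquad K\text{ measurable and even},\quad 0<\inf K\leq\sup K<\infty.
\]
Constant $K$ gives a multiple of $-(-\Delta)^{\lambda/2}$.

Extending the formulation of Alibaud \cite{Al}, Cifani and Jakobsen \cite{CJ} proved $L^1$-contraction for entropy solutions of \eqref{eq} when $f$ and $A$ are Lipschitz. For locally Lipschitz non-linearities the theory was later extended to merely bounded solutions \cite{EJ} and to merely integrable ones \cite{AAO}. Without Lipschitz continuity, mass can reach infinity in finite time, and the fluxes in the Kato inequality need not be integrable. When $A=0$, the H\"older exponent $1-1/d$ is a classical sufficient condition for uniqueness \cite{BK}, and Kru\v{z}kov and Panov \cite{KP} gave a counterexample with rougher flux and non-integrable data. When $f=0$ and $\mu$ is symmetric, any continuous $A$ is allowed \cite{DEJ}; see \cite{BPQ} for unbounded solutions of the fractional very fast diffusion equation. The works closest to this one are by Andreianov and Maliki \cite{AM} for the Laplacian and by Andreianov and Brassart \cite{AB} for the fractional Laplacian. They treat bounded solutions with H\"older flux and non-Lipschitz diffusion.

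Our first result, Theorem \ref{th:contr}, gives $L^1$-contraction with no regularity assumption on $A$, and none on $f$ away from $0$. For an arbitrary L\'evy measure, symmetric or not, we need only $f(s)=O(|s|)$ as $s\to0$. For stable-like measures $f(s)=O(|s|^{1-1/d})$ suffices, which is no restriction at all if $d=1$. If $\lambda<1$, we may add to this bound a term $o(|A(s)|^{(d-1)/(d-\lambda)})$, so that strong diffusion compensates for a rough flux. For constant $K$ and everywhere H\"older $f$ there is an overlap with \cite{AB}. Integrating the Kato inequality in time is a device from \cite{HP}, and superharmonic test functions come from \cite{AM,AB}.

One would like to remove the condition on $f$ altogether. Our second and principal result, Theorem \ref{th:non}, shows that this is impossible. For $d=2$ and $\lambda<1$, uniqueness can fail for data in $C_c^\infty$, for any H\"older exponent below $1/2$, and with $K$ as close to $1$ as we please. The example also shows that $o$ cannot be replaced by $O$ above. Together, the two theorems determine exactly which pairs of exponents for $f$ and $A$ guarantee uniqueness for planar stable-like operators of order below one (Corollary \ref{cor:sharp}). We know of no earlier example of non-uniqueness for \eqref{eq} with integrable data. The example does not cover constant $K$; see Remark \ref{rem:open}.

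The construction rests on two ordered stationary solutions of spiral shape, each fed by a source at the origin, such that the \emph{larger} one sends \emph{less} mass to infinity. They differ mainly in the position of a shock that runs inward from infinity. The shock is trapped between two equal minima of a potential, a mechanism familiar from the cell problem for Hamilton--Jacobi equations \cite{LPV}. The passage from stationary solutions to the Cauchy problem uses extremal solutions, in the spirit of \cite{ABK}.

Section \ref{sec:def} recalls the entropy formulation and the Kato inequality. Contraction is proved in Section \ref{sec:contr} and existence in Section \ref{sec:ex}. Section \ref{sec:non} contains the counterexample, and the appendix contains some kernel estimates used there.

\section{Entropy formulation}\label{sec:def}

For $r>0$ put
\[
g^r[\phi](x)=\int_{|z|>r}\phi(x+z)-\phi(x)\dif\mu(z),\qquad g_r=g-g^r.
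\]
A star denotes the adjoint. For $u\in L^\infty(Q_T)$, $k\in\R$ and $\varphi\in C_c^\infty(Q_T)$, let
\begin{align*}
E_{k,r}(u,\varphi)=\iint_{Q_T}&|u-k|\partial_t\varphi+\sgn(u-k)(f(u)-f(k))\cdot\nabla\varphi\\
&+|A(u)-A(k)|\,g_r^*[\varphi]+\sgn(u-k)\,g^r[A(u)]\,\varphi\dif x\dif t,
\end{align*}
with $\sgn0=0$. The next definition is that of \cite[Section 5]{CJ}, with the drift term included in $g_r$.

\begin{definition}
A function $u$ is an entropy solution of \eqref{eq} if
\begin{itemize}
\item[i)] $u\in L^\infty(Q_T)\cap C([0,T];L^1(\R^d))$;
\item[ii)] $E_{k,r}(u,\varphi)\geq0$ for all $k\in\R$, $r>0$ and $0\leq\varphi\in C_c^\infty(Q_T)$;
\item[iii)] $u(\cdot,0)=u_0$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:k}
Taking $|k|$ large shows that a bounded function satisfying ii) is a weak solution. Also, $E_{k,r}$ is the mean of its two one-sided limits in $k$. A lower bound for it that is independent of $k$ therefore needs checking only for a dense set of $k$.
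\end{remark}

We need the Kato inequality of \cite{CJ} with a source term.

\begin{lemma}\label{lem:kato}
Let $u,v\in L^\infty(Q_T)\cap C([0,T];L^1_{\rm loc})$, and let $\nu\geq0$ be a finite measure on $\R^d$. Assume that $\partial_tu+\nabla\cdot f(u)-g[A(u)]=\nu$ weakly, and that
\[
E_{k,r}(u,\varphi)\geq-\iint\varphi\dif\nu\dif t,\qquad E_{k,r}(v,\varphi)\geq0
\]
for all $k$, $r$ and $\varphi\geq0$. Put $\nu^+=\nu$ and $\nu^-=0$. Then for $t\leq T$ and $0\leq\phi\in W^{2,1}\cap L^\infty$,
\begin{align*}
\int(u-v)^\pm(t)\,\phi\leq{}&\int(u-v)^\pm(0)\,\phi+t\|\phi\|_\infty\nu^\pm(\R^d)\\
&+\int_0^t\!\!\int\pm\one_{\pm(u-v)>0}(f(u)-f(v))\cdot\nabla\phi+(A(u)-A(v))^\pm g^*[\phi].
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi=\eta_\eps(x-y,t-s)\varphi(x,t)$, where $\eta_\eps$ is a mollifier. Take $k=v(y,s)$ in the inequality for $u(x,t)$ and $k=u(x,t)$ in the one for $v(y,s)$, integrate, and add. With $b(x,y)=A(u(x,t))-A(v(y,s))$ we have
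\[
\sgn(u-v)\big(b(x+z,y+z)-b(x,y)\big)\leq|b(x+z,y+z)|-|b(x,y)|.
\]
After a change of variables, the two $g^r$-terms are thus at most $\int|b|\,\eta_\eps\,g^{r*}[\varphi]$. On a fixed test function, $g_r^*$ acts as a constant drift, up to an error that tends to $0$ in $L^1$ with $r$. Since $(\nabla_x+\nabla_y)\psi=\eta_\eps\nabla\varphi$, the two $g_r^*$-terms add up to $\int|b|\,\eta_\eps\,g_r^*[\varphi]+o(1)$.

Send $r\to0$ and then $\eps\to0$. The second limit uses only that $u,v$ are bounded, $f,A$ are continuous, and $g^*[\varphi]\in L^1$. We get
\[
\partial_t|u-v|+\nabla\cdot\big(\sgn(u-v)(f(u)-f(v))\big)-g[|A(u)-A(v)|]\leq\nu
\]
weakly. Adding or subtracting the equation for $u-v$ and integrating in time proves the claim for $\phi\in C_c^\infty$. The general case follows by density, as $\|g^*[\phi]\|_1\leq C\|\phi\|_{W^{2,1}}$.
\end{proof}

\section{$L^1$-contraction and uniqueness}\label{sec:contr}

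\begin{theorem}\label{th:contr}
Assume that one of the following holds as $s\to0$:
\begin{itemize}
\item[a)] $\mu$ is any L\'evy measure and $f(s)=O(|s|)$;
\item[b)] $\mu$ is stable-like and $f(s)=O(|s|^{1-1/d})$;
\item[c)] $\mu$ is stable-like of order $\lambda<1$, $d\geq2$, and
\[
f(s)=O(|s|^{1-1/d})+o\big(|A(s)|^{\frac{d-1}{d-\lambda}}\big).
\]
\end{itemize}
If $u,v$ are entropy solutions of \eqref{eq} with data $u_0,v_0$, then
\begin{equation}\label{contr}
\int(u-v)^+(x,t)\dif x\leq\int(u_0-v_0)^+\dif x\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{corollary}[Uniqueness]
Under a), b) or c), $\|u(t)-v(t)\|_1\leq\|u_0-v_0\|_1$, and \eqref{eq} has at most one entropy solution.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:contr}]
1)\quad Fix $t$ and put $w=(u-v)^+(t)-(u_0-v_0)^+\in L^1$,
\[
\Phi=\int_0^t\one_{u>v}(f(u)-f(v))\dif s,\qquad h=\int_0^t(A(u)-A(v))^+\dif s.
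\]
By Lemma \ref{lem:kato},
\begin{equation}\label{ell}
\int w\phi\leq\int\Phi\cdot\nabla\phi+h\,g^*[\phi]\qquad\text{for }0\leq\phi\in W^{2,1}\cap L^\infty,
\end{equation}
and we must show that $\int w\leq0$. On bounded sets $|f(s)|+|A(s)|\leq\eps+C_\eps|s|$. Hence
\begin{equation}\label{small}
\text{for each $\eps>0$ there is $h_\eps\in L^1$ with }\quad|\Phi|+h\leq\eps+h_\eps.
\end{equation}

2)\quad Assume a), so that $\Phi\in L^1$. Let $\eta$ be a Gaussian of mass one, and set $H=h*\eta$ and $w_1=w*\eta+\nabla\cdot(\Phi*\eta)$. Then $w_1\in L^1$, $\int w_1=\int w$, and $w_1\leq g[H]$ by \eqref{ell}. If $h=0$ we are done. Otherwise $H$ is smooth and positive, and it tends to $0$ at infinity by \eqref{small}. Let $\beta$ be smooth, convex and zero near $0$, with $0\leq\beta'\leq1$. Then $\beta(H)\in C_c^\infty$ and
\[
\int\beta'(H)w_1\leq\int\beta'(H)g[H]\leq\int g[\beta(H)]=0.
\]
Letting $\beta'\to\one_{(0,\infty)}$ gives $\int w\leq0$.

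\medskip
3)\quad Now let $\mu$ be stable-like. If $\lambda\geq d$, then $d=1$, and we take $\phi_R=\phi(\cdot/R)$ for a standard cut-off $\phi$. Both $\phi_R'$ and $g[\phi_R]$ are bounded in $L^1$ and tend to $0$ uniformly as $R\to\infty$. So \eqref{ell} and \eqref{small} give the result.

Let $\lambda<d$, and let $p_s$ be the heat kernel of $g$. The symbol of $-g$ is real and comparable to $|\xi|^\lambda$, so $0\leq p_s\leq p_s(0)\asymp s^{-d/\lambda}$. Since $\inf K>0$, $p_s$ is the convolution of a probability measure with the fractional heat kernel at time $cs$. Thus $\|D^jp_s\|_q\leq Cs^{-(j+d-d/q)/\lambda}$. Define
\[
\phi_R=\frac1{Z_R}\int_{R^\lambda}^\infty p_s\dif s,\qquad Z_R=\int_{R^\lambda}^\infty p_s(0)\dif s\asymp R^{\lambda-d}.
\]
Then $0\leq\phi_R\leq1=\phi_R(0)$ and
\begin{equation}\label{grad}
\|\nabla\phi_R\|_q\leq CR^{d/q-1}\qquad\text{if }q\geq d,\text{ or if }q\geq1\text{ and }\lambda<1.
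\end{equation}
In particular $\phi_R\to1$ pointwise.

If the integral defining $\phi_R$ is stopped at $s=L$, we obtain an admissible $\phi$ in \eqref{ell} with $g[\phi]\leq p_L/Z_R$. By \eqref{small}, $\int hp_L\to0$ as $L\to\infty$. The gradients converge in the norms in \eqref{grad}. Moreover $\Phi$ is bounded, and in case b) it lies in $L^{d/(d-1)}$. Hence, in cases b) and c),
\[
\int w\phi_R\leq\int|\Phi|\,|\nabla\phi_R|.
\]
Now $\nabla\phi_R$ is bounded in $L^d$ and tends to $0$ uniformly. In case b) the right-hand side therefore tends to $0$, because $\Phi\in L^{d/(d-1)}$ if $d\geq2$, and by \eqref{small} if $d=1$.

\medskip
4)\quad Assume c) and put $\vartheta=(d-1)/(d-\lambda)\in(0,1)$. On bounded sets $|f(s)|\leq C_\eps|s|^{1-1/d}+\eps|A(s)|^\vartheta$. The first term is handled as in step 3. It remains to bound $\iint|a|^\vartheta|\nabla\phi_R|$ independently of $R$, where $a=A(u)$; the same proof applies to $v$.

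Add the weak formulation to the entropy inequality at level $k'$, and let $k'\downarrow k>0$. Since $\{u>k\}$ has finite measure, we may let the test function tend to $1$. This gives $-\iint\one_{u>k}\,g^r[a]\leq\|u_0\|_1$. Every non-empty set $\{a>l'\}$ with $l'>0$ is of the form $\{u>k\}$ with $k>0$. Integrate over $l'\in(l/2,l)$ and put $b=(a-l/2)^+\wedge(l/2)$. By symmetry of $\mu$,
\[
\frac12\iint_{Q_T}\int_{|z|>r}(b(x+z,t)-b(x,t))^2\dif\mu\dif x\dif t\leq-\iint_{Q_T}b\,g^r[a]\leq\frac l2\|u_0\|_1.
\]
Let $r\to0$ and use the Sobolev embedding $\dot H^{\lambda/2}\subset L^{2d/(d-\lambda)}$. Negative levels are treated in the same way, and so
\[
\int_0^T\big|\{|a(t)|>l\}\big|^{1-\lambda/d}\dif t\leq\frac Cl.
\]
Now use \eqref{grad} with $q=1$ and $q=d/\lambda$:
\[
\iint_{Q_T}|a|^\vartheta|\nabla\phi_R|\leq C\int_0^\infty l^{\vartheta-1}\min\{R^{d-1},R^{\lambda-1}/l\}\dif l.
\]
The last integral is finite and does not depend on $R$.
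\end{proof}

\section{Compactness and existence}\label{sec:ex}

By a \emph{solution operator} for $(f,A)$ we mean a map $S$ that assigns an entropy solution $u=Su_0$ to each $u_0\in L^1\cap L^\infty$ and has the following properties. It commutes with translations, any two of its solutions satisfy \eqref{contr}, $\|u\|_\infty\leq\|u_0\|_\infty$, and for all $\eps,R,h>0$,
\begin{equation}\label{time}
\|u(t+h)-u(t)\|_1\leq4\sup_{|y|\leq\eps}\|u_0(\cdot+y)-u_0\|_1+2\int_{|x|>R}|u_0|+C_{\eps,R}M_0h.
\end{equation}
Here $M_0=\max_{|s|\leq\|u_0\|_\infty}(|f(s)|+|A(s)|)$ and $C_{\eps,R}=2(2R)^d(\|\nabla\eta_\eps\|_1+\|g[\eta_\eps]\|_1)$, where $\eta_\eps$ is a fixed mollifier on $\R^d$.

\begin{lemma}\label{lem:comp}
Let $S_n$ be solution operators for $(f_n,A_n)$, and let $(f_n,A_n)\to(f,A)$ locally uniformly. Then there are a subsequence and a solution operator $S$ for $(f,A)$ such that $S_nu_0\to Su_0$ in $C([0,T];L^1_{\rm loc})$ for every $u_0$.
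\end{lemma}

\begin{proof}
By \eqref{contr}, translation invariance and \eqref{time}, each sequence $S_nu_0$ is relatively compact. A diagonal argument gives convergence for a countable $L^1$-dense set of data, and \eqref{contr} extends it to all data. The estimates pass to the limit by Fatou's lemma, so $Su_0\in C([0,T];L^1)$. The entropy inequality passes to the limit whenever $\{Su_0=k\}$ is a null set. This suffices by Remark \ref{rem:k}.
\end{proof}

\begin{theorem}[Existence]\label{th:ex}
For all continuous $f,A$ as in \eqref{eq} and every L\'evy measure there is a solution operator. In particular, \eqref{eq} is well posed under the assumptions of Theorem \ref{th:contr}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:comp} we may assume that $f$ and $A$ are Lipschitz. Then an entropy solution with $\|u\|_\infty\leq\|u_0\|_\infty$ exists for $u_0\in L^1\cap L^\infty\cap BV$ (see \cite{CJ} and \cite[Section 2]{ACJ}), and by density for $u_0\in L^1\cap L^\infty$. Theorem \ref{th:contr} gives \eqref{contr} and translation invariance, and it reduces \eqref{time} to the case $t=0$. Convolving the equation with $\eta_\eps$ shows that
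\[
\int_{|x|<R}|u(h)-u_0|\leq2\sup_{|y|\leq\eps}\|u_0(\cdot+y)-u_0\|_1+\tfrac12C_{\eps,R}M_0h.
\]
Since $\|u(h)\|_1\leq\|u_0\|_1$, we also have $\|u(h)-u_0\|_1\leq2\int_{|x|<R}|u(h)-u_0|+2\int_{|x|>R}|u_0|$.
\end{proof}

\section{Non-uniqueness below the threshold}\label{sec:non}

In this section $d=2$, $\lambda\in(0,1)$ and $\R^2=\mathbb C$. Given $\delta\in(0,1)$ and a small $\omega>0$, put
\begin{gather*}
\Theta(z)=\arg z+\omega\log|z|\in\T=\R/2\pi\mathbb Z,\qquad K(z)=1+\delta\one_{\sin2\Theta(z)>0},\\
m=2-\lambda,\qquad N=e^{\pi/(2\omega)},\qquad F(\rho)=-\frac{\rho^{1+i\omega}}{(1+i\omega)^2},\qquad B(\rho)=\Big(\frac\rho N\Big)^m.
\end{gather*}
The function $K$ is even, so $\dif\mu=K(z)|z|^{-2-\lambda}\dif z$ is stable-like.

\begin{theorem}\label{th:non}
Let $\lambda,\delta\in(0,1)$ and $\alpha\in(0,\frac12)$, and let $\omega$ be small enough, depending on $\lambda$ and $\delta$. Let $f$ and $A$ be the odd functions with
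\[
f(s)=F(s^\alpha\wedge1),\qquad A(s)=B(s^\alpha\wedge1)\qquad\text{for }s>0.
\]
Then there is a non-negative $u_0\in C_c^\infty(\R^2)$ for which \eqref{eq} has two different entropy solutions.
\end{theorem}

Here $f$ is $\alpha$-H\"older, and near $0$ we have $|f(s)|\asymp|s|^\alpha$ and $|A(s)|\asymp|s|^{(2-\lambda)\alpha}$. Combined with cases b) and c) of Theorem \ref{th:contr}, this gives the following.

\begin{corollary}\label{cor:sharp}
Let $d=2$, $\lambda\in(0,1)$ and $\alpha,\beta>0$. The following are equivalent.
\begin{itemize}
\item[i)] Entropy solutions of \eqref{eq} are unique for every stable-like $\mu$ of order $\lambda$ and all $f,A$ with $f(s)=O(|s|^\alpha)$ and $|s|^\beta=O(|A(s)|)$ as $s\to0$.
\item[ii)] $\alpha\geq\frac12$ or $(2-\lambda)\alpha>\beta$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:open}
Multiplying the solutions by $\one_{[0,1]^{d-2}}$ and using the measure $\mu\otimes\delta_0$ gives non-uniqueness for \eqref{eq} in every dimension $d\geq2$. We do not know whether uniqueness can fail when $K$ is constant or $\lambda\geq1$. Nor do we know whether the exponent in a), or the one in b) for $d\geq3$, is optimal.
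\end{remark}

Below, $c,C$ and the constants in $\asymp$ depend only on $\lambda$ and $\delta$. We often use that any positive power of $N$ exceeds any power of $1/\omega$ when $\omega$ is small.

\subsection{Reduction to the circle}
A \emph{profile} is a measurable function $\sigma$ on $\T$ that lies between two positive constants. To a profile we associate
\[
\rho(x)=\frac{\sigma(\Theta(x))}{|x|},\qquad a=B(\sigma),\qquad\chi(\theta)=\omega\log\sigma(\theta)-\theta\quad(\theta\in\R).
\]
Then $F(\rho)=-(1+i\omega)^{-2}\sigma e^{i\chi}x/|x|^2$, with $\theta=\Theta(x)$. The radial component of this field is $P(\theta,\sigma)/|x|$, and its divergence is $|x|^{-2}\frac{\mathrm d}{\mathrm d\theta}G(\theta,\sigma(\theta))$, where
\[
P=-\operatorname{Re}\frac{\sigma e^{i\chi}}{(1+i\omega)^2},\qquad G=\sigma\,\frac{\omega\cos\chi-\sin\chi}{1+\omega^2}.
\]
Both are $2\pi$-periodic in $\theta$ for fixed $\sigma$, and
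\begin{equation}\label{der}
\partial_\sigma P=-\frac{\cos\chi+\omega\sin\chi}{1+\omega^2},\qquad\partial_\sigma G=-\sin\chi.
\end{equation}
On the range $|\chi|\leq\pi$, the function $G(\theta,\cdot)$ is therefore largest at $\chi=0$, where it equals
\[
\Gamma(\theta)=\frac{\omega}{1+\omega^2}e^{\theta/\omega}.
\]
Note that $\partial_\sigma P<0$ there, so the characteristics point inward.

We have $\Theta(x\zeta)=\Theta(x)+\Theta(\zeta)$. For Lipschitz $a$ it follows that $g[B(\rho)]=|x|^{-2}Ma(\Theta(x))$, where
\begin{gather*}
Ma(\theta)=\int_{\mathbb C}\big(|\zeta|^{-m}a(\theta+\Theta(\zeta))-a(\theta)\big)\kappa(\theta,\zeta)\dif\zeta,\\
\kappa(\theta,\zeta)=K(e^{i\theta}(1-\zeta))\,|1-\zeta|^{-2-\lambda}.
\end{gather*}
The involution $(\theta,\zeta)\mapsto(\theta+\Theta(\zeta),1/\zeta)$ takes $|\zeta|^{-m}\kappa\dif\zeta\dif\theta$ to $\kappa\dif\zeta\dif\theta$. Apply it on the invariant set $|1-\zeta|^2>\eps|\zeta|$ and let $\eps\to0$. For $\varphi\in BV(\T)$ this gives
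\begin{equation}\label{dual}
\int_\T\varphi\,Ma=\int_\T a(\theta)\int_{\mathbb C}\big(\varphi(\theta+\Theta(\zeta))-\varphi(\theta)\big)\kappa(\theta,\zeta)\dif\zeta\dif\theta.
\end{equation}
In particular $\int_\T Ma=0$, so $J[a](\theta)=\int_0^\theta Ma$ is periodic. We define $J[a]$ for all bounded $a$ by the right-hand side of \eqref{dual}. The next lemma is proved in the appendix. Its last inequality is the only place where the jump of $K$ is used.

\begin{lemma}\label{lem:J}
Let $a\in L^\infty(\T)$ and $J=J[a]$.
\begin{itemize}
\item[i)] $\|J\|_{C^{1-\lambda}}\leq C\|a\|_\infty$ and $\|J\|_\infty\leq C\|a\|_\infty^\lambda\|a\|_1^{1-\lambda}$.
\item[ii)] If $a\geq0$ and $I=(\theta',\theta'')$ is an arc, then
\[
J(\theta'')-J(\theta')\geq c|I|\int_{\T\setminus I}a-C\|a\|_{L^\infty(I)}.
\]
\item[iii)] If $a\geq0$ vanishes on $[-1,1]$, then $J'\leq C\|a\|_1$ on $[-\frac12,\frac12]$. Moreover, for $0<h\leq c$ and $|\theta|\leq h/4$,
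\[
J(\theta+h)+J(\theta-h)-2J(\theta)\geq c\|a\|_1h^{1+\lambda}-C\|a\|_\infty h^2.
\]
\end{itemize}
\end{lemma}

\subsection{Two ordered stationary solutions}
Put
\[
\ell=\omega^{4/(1-\lambda)},\qquad p_-=\tfrac{3\pi}2,\qquad p_+=p_-+\omega\log\tfrac1\omega,\qquad I_p=[p-2\pi,p].
\]

\begin{lemma}\label{lem:prof}
For small $\omega$ there are profiles $\sigma_1\geq\sigma_2$, numbers $p_1,p_2\in[p_-,p_+]$, and an interval $\Omega_0=[-C\omega,C\omega]$ such that, for $j=1,2$:
\begin{itemize}
\item[i)] $a_j\leq\omega^{-3}$ and $G(\theta,\sigma_j)=Y_j$ a.e., where $Y_j-J[a_j]$ is constant and $|Y_j|\leq C\omega^{-3}$.
\item[ii)] On $I_{p_j}$ we have $|\chi_j|\leq\pi$, with $\chi_j\geq0$ to the left of $\Omega_0$ and $\chi_j\leq0$ to the right. On $(-\ell,\ell)$ we have $\chi_1\geq0\geq\chi_2$.
\item[iii)] $Y_j\leq\Gamma$ on $\Omega_0$, with equality at two points $\theta_j^-\leq-\ell$ and $\theta_j^+\geq\ell$ of $\Omega_0$. On $[-\ell,\ell]$ we have $Y_j\leq\Gamma-\ell^2$.
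\item[iv)] For all $k,r>0$, in $\mathcal D'(\R^2)$,
\[
-\nabla\cdot F(\rho_j\wedge k)\leq g_r[(B(k)-B(\rho_j))^+]-\one_{\rho_j<k}\,g^r[B(\rho_j)].
\]
\end{itemize}
\end{lemma}

\begin{proof}
We solve a viscous problem by Schauder's theorem and then let the viscosity $\tau$ tend to $0$. Throughout, $\tau$ is small depending on $\omega$, and $o(1)$ refers to $\tau\to0$ with $\omega$ fixed.

\medskip
1)\quad\emph{A boundary value problem.} Let $X$ be the closed convex set of $b\in C(\T)$ such that
\[
0\leq b\leq\omega^{-3},\qquad b\leq N^{-1/3}\text{ outside }[-\tfrac\pi4,\sqrt\tau],\qquad\int_{-\pi/4}^0b\geq\omega^2.
\]
Given $b\in X$ and $p\in[p_-,p_+]$, put $a=b(\cdot-p)$ and $J=J[a]$. Regard $G$ as a function of $(\theta,\chi)$ through $\sigma=e^{(\chi+\theta)/\omega}$, and extend it from $|\chi|\leq\pi$ so that it is constant in $\chi$ on either side. Consider
\begin{equation}\label{ode}
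\tau\chi'=G-Y\text{ on }I_p,\qquad Y=J+y_0,\qquad\chi(p-2\pi)=\pi,\quad\chi(p)=-\pi.
\end{equation}
For the initial value problem, $\chi(p)$ is a continuous, strictly decreasing function of $y_0$ with range $\R$. So \eqref{ode} has a unique solution $(\chi,y_0)$, and it depends continuously on $(b,p)$. By the boundary conditions, $\sigma=e^{(\chi+\theta)/\omega}$ extends from $I_p$ to a continuous function on $\T$.

\medskip
2)\quad\emph{The potential $W=\Gamma-J$.} Let $\bar a=a\one_{[p-\pi/4,p]}$ and $\Lambda=\int\bar a\in[\omega^2,\omega^{-3}]$. By Lemma \ref{lem:J},
\begin{equation}\label{Jbar}
\|J\|_{C^{1-\lambda}}\leq C\omega^{-3},\qquad\|J-J[\bar a]\|_\infty\leq CN^{-1/3}.
\end{equation}
The same lemma gives $J[\bar a]'\geq c\Lambda$ on $(p-2\pi,p-\frac\pi4)$ and $J[\bar a]'\leq C\Lambda$ on $[-\frac12,\frac12]$. Recall that $\Gamma'=e^{\theta/\omega}/(1+\omega^2)$. The slope of $\Gamma-J[\bar a]$ is thus at most $-c\Lambda$ to the left of $\omega\log\Lambda-C\omega$, and at least $c\Lambda$ between $\omega\log\Lambda+C\omega$ and $\frac12$. For $\theta\geq\frac12$, $W$ is exponentially large in $1/\omega$. Hence, for some $C_0=C_0(\lambda,\delta)$,
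\begin{equation}\label{well}
W\geq\min_{I_p}W+\omega^4\quad\text{on }I_p\setminus\Omega,\qquad\Omega=\{|\theta-\omega\log\Lambda|\leq C_0\omega\}.
\end{equation}

3)\quad\emph{Location of the zeros of $\chi$.} Let $\theta^-$ and $\theta^+$ be the first and the last zero. At these points $\chi'\leq0$, that is, $Y\geq\Gamma$. Since $\Gamma-Y=W-y_0$, we get $y_0\geq\min W$ and $Y\geq-C\omega^{-3}$. Where $\chi\geq\pi$ we have $G\leq-\omega N/2$, and hence $\chi'<0$. So $\chi\leq\pi$ on $I_p$.

We claim that
\begin{equation}\label{low}
\text{if $\theta_*\in\Omega$ and $Y(\theta_*)\geq\Gamma(\theta_*)$, then $\chi\geq-\pi$ on $[\theta_*,p]$.}
\end{equation}
Indeed, on $[\theta_*,p-\frac\pi4]$ the function $J[\bar a]$ increases, so $Y\geq c\omega^3-CN^{-1/3}>0$. Where $\chi\leq-\pi$, $G$ is negative, and it is below $-\omega N^{1/2}/2$ if $\theta\geq p-\frac\pi4$. Thus $\chi'<0$ at every point of $[\theta_*,p]$ where $\chi\leq-\pi$. As $\chi(p)=-\pi$, this proves \eqref{low}.

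Apply \eqref{low} at a minimum point $\theta_*$ of $W$, and integrate $\tau\chi'\leq W-y_0$ over $[\theta_*,\theta_*+\sqrt\tau]$. We obtain $y_0\leq\min W+o(1)$. Consequently, uniformly in $(b,p)$,
\begin{equation}\label{gap}
\Gamma-Y=W-\min W+o(1),\qquad|Y|\leq C\omega^{-3}.
\end{equation}
By \eqref{well}, $\theta^\pm\in\Omega$. So $\chi>0$ to the left of $\Omega$ and $\chi<0$ to the right. Finally, \eqref{low} with $\theta_*=\theta^-$ gives $|\chi|\leq\pi$ on $I_p$.

\medskip
4)\quad\emph{Bounds on $\sigma$.} Suppose $\theta\leq\frac12$ and $\sigma\geq N^{2/3}$. Then $\chi\in[\frac12,\pi]$, so $G\leq-c\omega\sigma$ and $\omega(\log\sigma)'\leq1-1/\tau$. Hence $\sigma$ decreases from its initial value to $N^{2/3}$ within a distance $\sqrt\tau$, and it stays at or below $N^{2/3}$ up to $\theta=\frac12$.

For $\theta\geq\frac12$ we know that $\chi<0$. Suppose $\sigma>N^{2/3}$ and $\chi>-\pi+2\omega$ at such a point. Then $G\geq c\omega\sigma>Y$, so $\chi$ and $\sigma$ increase, and both inequalities persist up to $\theta=p$. This contradicts $\chi(p)=-\pi$.

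Put $n=e^{(p-p_-)/\omega}\in[1,1/\omega]$. We have shown that $\sigma\leq e^2nN$ everywhere, and that on $[p-2\pi+\sqrt\tau,p]$,
\[
nNe^{(\theta-p)/\omega}\leq\sigma\leq\max\{N^{2/3},\,e^2nNe^{(\theta-p)/\omega}\}.
\]
Therefore $\tilde b=B(\sigma(\cdot+p))$ belongs to $X$, and
\begin{equation}\label{mass}
\int_{-\pi/4}^0\tilde b\asymp\omega n^m.
\end{equation}

5)\quad\emph{The fixed point.} Fix $z\in\{-\ell,\ell\}$, and let $\tilde p$ be the point of $[p_-,p_+]$ nearest to $p-\chi(z)$. For fixed $\tau$ the functions $\tilde b$ are uniformly Lipschitz. So the continuous map $(b,p)\mapsto(\tilde b,\tilde p)$ has a fixed point, which we consider from now on.

If $\chi(z)>0$, then $p=p_-$, and $\Lambda\asymp\omega$ by \eqref{mass}. Then $\Omega$ lies to the left of $z$, which forces $\chi(z)<0$. If $\chi(z)<0$, then $p=p_+$ and $\Lambda\asymp\omega^{\lambda-1}$. Then $\Omega$ lies to the right of $z$, which forces $\chi(z)>0$. Hence $\chi(z)=0$ and $z\in\Omega$. It follows that $\Lambda\asymp1$ and $\Omega\subset\Omega_0:=\{|\theta|\leq(2C_0+1)\omega\}$.

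Apply Lemma \ref{lem:J} iii) to $\bar a$ with $h=4\ell$. Use \eqref{Jbar}, the bound $\Gamma''\leq C/\omega$ on $[-5\ell,5\ell]$, and $\ell^{1+\lambda}=\omega^{-4}\ell^2$. For $|\theta|\leq\ell$ we find
\[
2W(\theta)-W(\theta+h)-W(\theta-h)\geq c\omega^{-4}\ell^2-C\omega^{-3}\ell^2-CN^{-1/3}\geq4\ell^2.
\]
By \eqref{gap}, $\Gamma-Y\geq\ell^2$ on $[-\ell,\ell]$. So $\chi'>0$ at every zero in this interval. Thus $z$ is the only such zero, and $\theta^-<-\ell<\ell<\theta^+$.

Let $\sigma_1$ be the profile obtained for $z=-\ell$, and $\sigma_2$ the one for $z=\ell$. Then $\chi_1>0>\chi_2$ on $(-\ell,\ell)$. Both profiles satisfy
\begin{equation}\label{visc}
\tau\omega(\log\sigma)'=G(\theta,\sigma)-Y+\tau,\qquad Y'=Ma,\qquad a=B(\sigma)
\end{equation}
on $\T$, and so they belong to $W^{2,\infty}(\T)$.

\medskip
6)\quad\emph{Ordering.} Let $b=a_1-a_2$. The open set $O=\{b>0\}$ is not empty; suppose it is not all of $\T$. By \eqref{visc}, $Y_1-Y_2\leq0$ at the left end of each component of $O$, and $Y_1-Y_2\geq0$ at the right end. Since $\int_\T Mb^+=0$,
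\[
0\leq\int_OMb=-\int_{\T\setminus O}Mb^+-\int_OMb^-.
\]
By the definition of $M$, we have $Mb^+\geq0$ outside $O$, and $Mb^->0$ on $O$ unless $b^-\equiv0$. Hence $\sigma_1\geq\sigma_2$.

\medskip
7)\quad\emph{The limit $\tau\to0$.} The profiles lie between positive constants independent of $\tau$. Differentiate the first equation in \eqref{visc}, multiply by $a$, and integrate. The viscous term has a sign, and $B(\sigma)\frac{\mathrm d}{\mathrm d\theta}G(\theta,\sigma)$ is a derivative plus a bounded function. So $-\int aMa$ is bounded above independently of $\tau$. By \eqref{dual},
\[
\iint\big(a(\theta+\Theta(\zeta))-a(\theta)\big)^2\kappa\dif\zeta\dif\theta=\int a^2M1-2\int aMa,
\]
and $M1$ is bounded. Since $\nabla\Theta(1)\neq0$, we have $\int|e^{il\Theta(\zeta)}-1|^2|1-\zeta|^{-2-\lambda}\dif\zeta\geq c|l|^\lambda$ for $l\in\mathbb Z$. Thus $a$ is bounded in $H^{\lambda/2}(\T)$. Along a sequence $\tau\to0$, the $\sigma_j$ converge a.e., the $Y_j$ converge uniformly, and the numbers $p_j$, $\theta_j^\pm$ converge. The limits satisfy i)--iii).

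For iv), note that for $\tau>0$ and $x\neq0$,
\[
\nabla\cdot F(\rho)=g[B(\rho)]+\tau\omega|x|^{-2}\partial_{\arg x}^2\log\rho.
\]
Multiply by $-\one_{\rho<k}$, which vanishes near the origin. Kato's inequality for $g_r$ and for $\partial_{\arg x}^2$ gives iv) with the extra term $\tau\omega|x|^{-2}\partial^2_{\arg x}(\log k-\log\rho)^+$. This term tends to $0$ in $\mathcal D'$. For the limit profile, $\{\rho=k\}$ is the graph $|x|=\sigma(\Theta(x))/k$ and hence a null set. So the other terms converge by dominated convergence.
\end{proof}

\subsection{The flux to infinity}
We shall see that the mass sent to infinity per unit time by a profile is
\[
q(\sigma)=\int_\T P(\theta,\sigma)+a(\theta)L(\theta)\dif\theta,\qquad L(\theta)=\int_{\mathbb C}\log|\zeta|\,\kappa(\theta,\zeta)\dif\zeta.
\]
Note that $|L|\leq C$ because $\lambda<1$.

\begin{lemma}\label{lem:q}
For small $\omega$, the profiles in Lemma \ref{lem:prof} satisfy $q(\sigma_1)<q(\sigma_2)$.
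\end{lemma}

\begin{proof}
1)\quad We first show that $\sigma_1\leq\omega^{-5}$ on $\Omega_0$. If $\chi_1\leq3\omega$, then $\sigma_1\leq C$. If $\chi_1\in[3\omega,\pi]$, then $\omega\sigma_1/2\leq|G|=|Y_1|\leq C\omega^{-3}$.

Put $b=a_1-a_2\geq0$, $D=Y_1-Y_2$ and $I=(\theta_1^-,\theta_2^+)$. By Lemma \ref{lem:prof} iii), $D(\theta_1^-)\geq0\geq D(\theta_2^+)$. As $D-J[b]$ is constant, Lemma \ref{lem:J} ii) gives
\[
\ell\int_{\T\setminus I}b\leq C\|b\|_{L^\infty(I)}\leq C\omega^{-10}N^{-m}.
\]
Since $D$ has a zero, Lemma \ref{lem:J} i) now yields $\|D\|_\infty\leq\omega^{-C}N^{-m(1-\lambda)}$. Put $\Sigma=N^{(1-\lambda)/3}$ and recall that $m>1$. Then
\begin{equation}\label{close}
\|b\|_1\leq\omega^{-C}N^{-m},\qquad\|D\|_\infty\leq\Sigma^{-3}.
\end{equation}

2)\quad Next we bound $\sigma_1-\sigma_2$ outside $\Omega_0$. Where $\sigma_1\geq\Sigma$,
\[
\sigma_1-\sigma_2\leq\frac{\sigma_1^m-\sigma_2^m}{\sigma_1^{m-1}}\leq\Sigma^{\lambda-1}N^mb.
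\]
By \eqref{close}, the integral of $\sigma_1-\sigma_2$ over this set is at most $\omega^{-C}\Sigma^{\lambda-1}$. The set contains the short arc between $p_1$ and $p_2$, because there $\chi_j\geq-\pi$ for one $j$, and so $\sigma_1\geq N$.

Almost every other point outside $\Omega_0$ therefore has a representative $\theta\in I_{p_1}\cap I_{p_2}$ with $\sigma_1(\theta)<\Sigma$. There $\chi_1$ and $\chi_2$ lie both in $[0,\pi]$ or both in $[-\pi,0]$. By \eqref{der},
\[
\int_{\sigma_2}^{\sigma_1}|\sin\chi|\dif\sigma=|D|\leq\Sigma^{-3}.
\]
The part of $[\sigma_2,\sigma_1]$ where $|\sin\chi|>\Sigma^{-2}$ thus has length at most $1/\Sigma$. The rest has length at most $C/(\omega\Sigma)$, since $\mathrm d\sigma=\sigma\dif\chi/\omega$. Altogether,
\begin{equation}\label{out}
\int_{\T\setminus\Omega_0}(\sigma_1-\sigma_2)\leq e^{-c/\omega}.
\end{equation}

3)\quad On $\Omega_0$ we have $\chi_1\leq1$ by step 1. For $|\chi|\leq1$, \eqref{der} gives $\partial_\sigma P\leq-\frac12$, while $\chi<-1$ means $\sigma\leq Ce^{-1/\omega}$. Since $|\partial_\sigma P|\leq1$,
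\[
P(\theta,\sigma_1)-P(\theta,\sigma_2)\leq-\tfrac12(\sigma_1-\sigma_2)+Ce^{-1/\omega}\qquad\text{on }\Omega_0.
\]
On $(-\ell,\ell)$, Lemma \ref{lem:prof} and $|\partial_\sigma G|\leq1$ give $\sigma_1-\sigma_2\geq\sigma_1-e^{\theta/\omega}\geq\Gamma-Y_1\geq\ell^2$. Together with \eqref{close} and \eqref{out}, this shows that
\[
q(\sigma_1)-q(\sigma_2)\leq-\ell^3+Ce^{-c/\omega}<0.\qedhere
\]
\end{proof}

\subsection{The Cauchy problem}
\begin{proof}[Proof of Theorem \ref{th:non}]
1)\quad Let $w_j=(\rho_j\wedge1)^{1/\alpha}$. Then $w_1\geq w_2>0$, and $w_j\in L^1\cap L^\infty$ because $\alpha<\frac12$. We drop the index $j$ in this step and the next, and put
\[
\nu=\nabla\cdot f(w)-g[A(w)].
\]
We have $-\one_{\rho<1}g^r[B(\rho)]\leq g^r[(B(1)-B(\rho))^+]$. So Lemma \ref{lem:prof} iv) with $k=1$ shows that $\nu\geq0$.

Let $\phi\in C_c^\infty$ be radial, non-increasing, and equal to $1$ on a ball containing $\{\rho\geq1\}$. Then
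\[
\int\phi\dif\nu=-\int F(\rho)\cdot\nabla\phi-\int B(\rho)g[\phi]+\int(B(\rho)-B(1))^+g[\phi].
\]
The first term on the right is $\int_\T P(\theta,\sigma)$. By Frullani's formula, the second is
\[
\int_\T a(\theta)\int_{\mathbb C}\kappa(\theta,\zeta)\int_0^\infty\frac{\phi(s)-\phi(s|\zeta|)}s\dif s\dif\zeta\dif\theta=\int_\T aL.
\]
The third tends to $0$ when $\phi$ is replaced by $\phi(\cdot/R)$ and $R\to\infty$. Hence $\nu(\R^2)=q(\sigma)$.

\medskip
2)\quad Regard $w$ as a function on $Q_T$. We claim that $E_{k,r}(w,\varphi)\geq-\iint\varphi\dif\nu\dif t$ for $\varphi\geq0$. For $k\leq0$ there is equality, and for $k>1$ the left-hand side equals $\iint\varphi\dif\nu\dif t\geq0$. For $0<k<1$, write $\sgn(w-k)=1-2\cdot\one_{w<k}$ a.e. The first summand contributes $-\iint\varphi\dif\nu\dif t$. The contribution of the second is non-negative, by Lemma \ref{lem:prof} iv) at the level $k^\alpha$ and because $g^r[A(w)]\leq g^r[B(\rho)]$ on $\{\rho<1\}$. Remark \ref{rem:k} covers $k=1$. So $w$ can play the role of $u$ in Lemma \ref{lem:kato}.

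\medskip
3)\quad For $e\in\R$, Theorem \ref{th:ex} provides a solution operator $S^e$ for the non-linearities $f(\cdot+e)-f(e)$ and $A(\cdot+e)-A(e)$. The function $e+S^eu_0$ satisfies the entropy inequalities for $(f,A)$. By Lemma \ref{lem:comp}, $S^e$ converges along sequences $e\downarrow0$ and $e\uparrow0$ to solution operators $S^+$ and $S^-$ for $(f,A)$.

Let $e>0$ and $v=e+S^ew_1\geq e$. The set $\{w_1>v\}$ is bounded, so we may let $\phi\to1$ in Lemma \ref{lem:kato}. This gives $\int(w_1-v(t))^+\leq tq(\sigma_1)$, and in the limit
\begin{equation}\label{up}
\int\big(w_1-S^+w_1(t)\big)\leq t\,q(\sigma_1).
\end{equation}

Let $e<0$ and $v=e+S^ew_2$. Now $\{v>w_2\}\subset\{S^ew_2>|e|\}$ has finite measure, and the other half of Lemma \ref{lem:kato} gives $v\leq w_2$. Hence $S^-w_2\leq w_2$. By Lemma \ref{lem:q} there is $\phi\in C_c^\infty$ with $0\leq\phi\leq1$ and $\int\phi\dif\nu_2>q(\sigma_1)$. The weak formulation for $S^-w_2$ and continuity at $t=0$ give
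\begin{equation}\label{down}
\int\big(w_2-S^-w_2(t)\big)\geq\int\big(w_2-S^-w_2(t)\big)\phi=t\int\phi\dif\nu_2+o(t).
\end{equation}

By \eqref{up} and \eqref{down}, for small $t>0$,
\[
\int\big(S^+w_1(t)-S^-w_2(t)\big)>\int(w_1-w_2)=\|w_1-w_2\|_1.
\]
Since $S^-$ is an $L^1$-contraction, $S^+w_1\neq S^-w_1$. Since both operators are contractions, $S^+u_0\neq S^-u_0$ for every non-negative $u_0\in C_c^\infty$ close enough to $w_1$ in $L^1$.
\end{proof}

\appendix
\section{Kernel estimates}

\begin{proof}[Proof of Lemma \ref{lem:J}]
We use that $\operatorname{dist}(\Theta(\zeta),0)\leq C|1-\zeta|$ on $\T$, uniformly for $\omega\leq1$.

\medskip
i) For an arc $I$, put $N_I(\theta)=\int|\one_I(\theta+\Theta(\zeta))-\one_I(\theta)|\,\kappa\dif\zeta$. Then $N_I(\theta)\leq C\operatorname{dist}(\theta,\partial I)^{-\lambda}$. Integrating first in $\theta$ also gives
\[
\int_\T N_I\leq C\int_{\mathbb C}\frac{\min\{|I|,|1-\zeta|\}}{|1-\zeta|^{2+\lambda}}\dif\zeta\leq C|I|^{1-\lambda}.
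\]
By \eqref{dual}, the increment of $J$ over $I$ is at most $\int|a|N_I$ in absolute value. This proves the H\"older bound. For the second bound, split the integral at distance $\|a\|_1/\|a\|_\infty$ from $\partial I$.

\medskip
ii) The increment equals $\int_{\T\setminus I}aN_I-\int_IaN_I$. For $\theta\notin I$, the disc $|\zeta|<\frac12$ alone gives $N_I(\theta)\geq c|I|$.

\medskip
iii) Let $\hat a(y)=|y|^{-m}a(\Theta(y))$. For $x=e^{i\theta}$ with $|\theta|\leq\frac12$, we have $|x-y|\geq c$ on the support of $\hat a$. Hence
\[
J'(\theta)=\int\hat a(y)\frac{K(x-y)}{|x-y|^{2+\lambda}}\dif y\leq C\|a\|_1.
\]

Now let $|\theta|\leq h/4$, $0<t<h$ and $x_\pm=e^{i(\theta\pm t)}$. We bound $J'(\theta+t)-J'(\theta-t)$ from below. Replacing $|x_+-y|$ by $|x_--y|$ in the denominator costs at most $Ch\|a\|_1$. It remains to study $K(x_+-y)-K(x_--y)$.

For $|y|\geq\frac14$ we have $\hat a\leq C\|a\|_\infty$. On the support of $\hat a$, the difference vanishes unless $\Theta(x_--y)$ is within $Ch$ of $\frac\pi2\mathbb Z$. Polar coordinates centred at $x_-$ show that these $y$ contribute at least $-Ch\|a\|_\infty$.

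For $|y|<\frac14$ and $|s|\leq2h$, the function
\[
s\mapsto\Theta(e^{is}-y)=s+\operatorname{Im}\big((1+i\omega)\log(1-ye^{-is})\big)
\]
is increasing and takes values in $(-\frac\pi2,\frac\pi2)$. So the difference is non-negative. If $|y|\leq h/20$ and $t\geq h/2$, this function changes sign between $\theta-t$ and $\theta+t$, and the difference equals $\delta$. Finally, $\int_{|y|\leq h/20}\hat a=\|a\|_1(h/20)^\lambda/\lambda$. Therefore
\[
J'(\theta+t)-J'(\theta-t)\geq c\|a\|_1h^\lambda\one_{t\geq h/2}-C\|a\|_\infty h,
\]
and integration over $0<t<h$ completes the proof.
\end{proof}

\end{document}
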